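# Zero-free derivatives of p-adic meromorphic functions and the p-adic Hayman conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured that the derivative of a transcendental $p$-adic meromorphic function takes every value infinitely often. We disprove this by deforming Baldassarri's entire function $\Psi$. We also find the sharp growth threshold: a counterexample needs $r^{(e+o(1))\log\log r}$ poles in suitable discs of radius $r$, and this many suffice. Derivatives of every order can be zero-free. In contrast, we prove that $ff'$ takes every nonzero value infinitely often, which is the remaining case of the $p$-adic Hayman conjecture.

## 1. Introduction

Let $K\supset\mathbb Q_p$ be a complete algebraically closed valued field, with $|p|=1/p$. An *entire* function is a power series converging on all of $K$. A *meromorphic* function is a quotient of entire functions, and it is *transcendental* if it is not rational. Logarithms of real numbers are natural logarithms.

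### The problems and previous results

**Conjecture A** ([BBE], [E]). *If $f$ is a transcendental meromorphic function, then $f'$ takes every value in $K$ infinitely often.*

Boussaf, Escassut and Ojeda [BEO] proved this when $f$ has finitely many multiple poles. Bézivin, Boussaf and Escassut [BBE] proved it when the number of multiple poles in $|x|\le r$ grows at most polynomially in $r$. Escassut's 2023 survey [E] also covers the case where $f'$ has two perfectly branched values, and conjectures that all such hypotheses are superfluous.

**Conjecture B** (the $p$-adic Hayman conjecture). *If $f$ is a transcendental meromorphic function and $n\ge1$, then $f^nf'$ takes every nonzero value infinitely often.*

Ojeda [O] proved this for $n\ge3$, and for all $n\geq 1$ over fields of residue characteristic zero. Escassut and Ojeda [EO] proved the case $n=2$. To my knowledge, the case $n=1$ was known only under extra hypotheses on $f$; see [BEO] and [BBE].

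### New results

We settle both conjectures. The first is false.

**Theorem 1.** *There is an entire function $h\in\mathbb Q_p[[x]]$ such that $h/h'$ is entire, and whose zero set consists of one point in each coset of $\mathbb Z_p$ in $\mathbb Q_p$. The function $f=1/h$ is transcendental, and neither $f$ nor $f'$ has a zero in $K$.*

This $f$ has at most $r$ distinct poles in $|x|\le r$ for $r\geq 1$, so polynomial growth conditions on the poles must count multiplicities. Let $n_*(r,f)$ be the number of multiple poles of $f$ in $|x|\le r$, counted with multiplicity. The next theorem replaces the polynomial bound of [BBE] by a sharp one.

**Theorem 2.** *Let $f$ be a transcendental meromorphic function such that $f'$ takes some value in $K$ only finitely often. Then*
$$\limsup_{r\to\infty}\frac{\log n_*(r,f)}{\log r\,\log\log r}\ \ge\ e=2.718\ldots$$
*Equality holds for some transcendental $f$ such that $f$ and $f'$ have no zeros.*

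**Theorem 3.** *For every $k\ge1$ there is a transcendental meromorphic function whose $k$-th derivative has no zeros.*

Conjecture B follows from a general inequality. The notation is that of Nevanlinna theory and is recalled in §2.

**Theorem 4.** *Let $f$ be a transcendental meromorphic function, $k\ge1$, and $Q$ a nonzero polynomial. As $r\to\infty$ outside a set of finite logarithmic measure,*
$$T(r,f)+(k-1)\overline N(r,f)\le \overline N\Big(r,\frac1f\Big)+N\Big(r,\frac1{f^{(k)}-Q}\Big)+O\big(\log r+\log T(r,f)\big).$$

**Corollary 5.** *For every transcendental meromorphic $f$, every $n\ge1$ and every nonzero polynomial $Q$, the function $f^nf'-Q$ has infinitely many zeros. In particular, Conjecture B is true.*

The function $x+1/h$, with $h$ from Theorem 1, shows that Corollary 5 fails for $n=0$.

### The method

Baldassarri [B] studies the solution $\Psi$ of the Witt covector equation
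$$\sum_{j\ge0}p^{-j}\,\Psi(p^jx)^{p^j}=x.\tag{1}$$
His key observation is that $\Psi$ is entire and yet integral on all of $\mathbb Q_p$, so that it behaves like a sine function. Its zeros lie in $\mathbb Q_p$, and its derivative is a unit there.

It follows that $dx/\Psi$ is a differential without zeros whose residues all lie in $\mathbb Z_p$. If these residues were positive integers, it would equal $dh/h$ for an entire $h$, and $1/h$ would disprove Conjecture A. The positive integers are dense in $\mathbb Z_p$, so we deform $\Psi$ until the residues become positive integers. A quantitative form of this deformation gives the extremal example in Theorem 2.

The deformation is a non-archimedean version of conformal welding. Theorems 3 and 4 are proved separately and do not use $\Psi$. In Theorem 4 we compare $f$ with a polynomial that depends on the radius, an idea that appears in Yamanoi's work over $\mathbb C$ [Y].

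## 2. Notation and standard facts

For a nonzero Laurent series $\varphi=\sum c_ix^i$ converging at radius $r$, put $|\varphi|_r=\max|c_i|r^i$. Let $\nu_r(\varphi)$ be the largest index at which the maximum is attained. We use the following standard facts. See [HY] for (F1)–(F3) and [H, Lemma 2.4] for (F5).

**(F1)** The norm $|\cdot|_r$ is multiplicative and extends to meromorphic functions. We have $\nu_r(\varphi\psi)=\nu_r(\varphi)+\nu_r(\psi)$ and $|\varphi^{(j)}/j!|_r\le r^{-j}|\varphi|_r$. If $|\psi-\varphi|_r<|\varphi|_r$, then $\nu_r(\psi)=\nu_r(\varphi)$.

**(F2)** If $g\neq0$ is entire, then $\nu_r(g)$ is its number of zeros in $|x|\le r$, and $|g|_R\ge(R/r)^{\nu_r(g)}|g|_r$ for $R\ge r$. If $g$ is not a polynomial, it has infinitely many zeros and $\log|g|_r/\log r\to\infty$.

**(F3)** If $a_j\ne0$ and $|a_j|\to\infty$, then $\prod_j(1-x/a_j)^{n_j}$ is entire for arbitrary positive integers $n_j$. Every nonzero entire function is a monomial times a finite or infinite product of this form. Every meromorphic function is a quotient of entire functions without common zeros.

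**(F4)** For every positive integer $i$ we have $|i|\ge1/i$.

**(F5)** (Borel's lemma.) If $U$ is continuous, nondecreasing and unbounded, then $U(re^{1/U(r)})\le2U(r)$ for large $r$ outside a set of finite logarithmic measure.

For an entire $g\ne0$, let $\bar g$ be the product of the factors $1-x/a$ over the distinct nonzero zeros $a$ of $g$, multiplied by $x$ if $g(0)=0$. Write $f=g/h$ with $g,h$ entire and without common zeros. Up to bounded terms, for $r\ge1$,
$$T(r,f)=\log\max(|g|_r,|h|_r),\qquad N(r,f)=\log|h|_r,\qquad \overline N(r,f)=\log|\bar h|_r .$$
If $f$ is transcendental, then $T(r,f)/\log r\to\infty$ by (F2).

## 3. Baldassarri's function

We quote the following from [B, Propositions 2.1, 2.3, 2.5 and Theorem 3.1].

- Equation (1) has a unique solution $\Psi\in x+x^2\mathbb Z[[x]]$, and $\Psi$ is entire.
- We have $\Psi(\mathbb Q_p)\subset\mathbb Z_p$.
- For each $n\ge0$, the function $\Psi$ has exactly $p^n$ zeros in $|x|\le p^n$, counted with multiplicity.

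Call an entire function $E\in\mathbb Q_p[[x]]$ **admissible** if the following hold:

- it has infinitely many zeros in $K$, all simple and all in $\mathbb Q_p$;
- its zeros lie in distinct cosets of $\mathbb Z_p$;
- at each zero $a$, the residue $1/E'(a)$ of $1/E$ lies in $\mathbb Z_p$.

**Lemma 6.** *The function $\Psi$ is admissible, and it has a zero in every coset of $\mathbb Z_p$ in $\mathbb Q_p$.*

The location of the zeros is stated in [B, §3.4]. We include a short direct proof.

*Proof.* Let $\mathbb Z_p\langle x\rangle$ be the ring of power series over $\mathbb Z_p$ whose coefficients tend to zero. We claim that for all $a\in\mathbb Q_p$,
$$\Psi(a+x)\in\Psi(a)+x+p\,\mathbb Z_p\langle x\rangle.\tag{2}$$
Since $\Psi(a)\in\mathbb Z_p$, this implies $\Psi(a+x)\in\mathbb Z_p\langle x\rangle$.

We may assume that $\Psi(p^ja+x)\in\mathbb Z_p\langle x\rangle$ for all $j\ge1$. This is clear for $a\in\mathbb Z_p$, and for other $a$ it is the hypothesis of an induction on $|a|$. Then $\Psi(p^ja+p^jx)\equiv\Psi(p^ja)\pmod{p^j}$, so the $p^j$-th powers of the two sides agree modulo $p^{2j}$. Subtracting (1) at $a$ from (1) at $a+x$ gives (2).

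By (2), $\Psi'(\mathbb Q_p)\subset1+p\mathbb Z_p$, and Hensel's lemma gives a zero in each coset $a+\mathbb Z_p$. This accounts for $p^n$ zeros in $|x|\le p^n$, so there are no others. ∎

## 4. Making the residues positive integers

The next lemma moves a small amount of residue from one pole of $1/E$ to another. It changes no other residue and creates no zero of $1/E$.

**Lemma 7.** *Let $E$ be admissible and let $a\neq b$ be zeros of $E$. Put $R=p^{1/2}\max(|a|,|b|)$. Let $\delta\in\mathbb Z_p$ satisfy $\theta:=|\delta|\,|E|_R\le1/2$. Then there are an admissible $\tilde E$ and a bijection $z\mapsto\tilde z$ from the zeros of $E$ to those of $\tilde E$ such that:*

1. *$|\tilde z-z|\le\theta$ for every zero $z$, and $|\tilde E-E|_r\le\theta|E|_r$ for every $r\ge1$;*
2. *the difference $1/\tilde E'(\tilde z)-1/E'(z)$ equals $\delta$ for $z=a$, equals $-\delta$ for $z=b$, and vanishes otherwise.*

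*Proof.* Let $\mathcal A$ be the Banach algebra of Laurent series over $\mathbb Q_p$ converging at radius $R$, with norm $\|\cdot\|=|\cdot|_R$. Since $R\notin|\mathbb Q_p|$, the function $E$ has no zero on $|x|=R$. Hence $w=1/E\in\mathcal A$. Since $a$ and $b$ lie in distinct cosets, $R\ge p^{3/2}$, and so $\theta/R\le1/4$.

Put
$$I=\delta\sum_{i\ge1}\frac{b^i-a^i}{i\,x^i},\qquad\text{so that}\qquad I'=\frac\delta{x-a}-\frac\delta{x-b}.$$
Since $v_p(i)\le i/2$, we have $\|I\|\le|\delta|$. We will glue the form $(w+I')\,dx$ on $|x|\le R$ to the form $w\,dx$ on $|x|\ge R$.

*Step 1: matching the forms on the circle.* For $\varphi\in\mathcal A$ and $u,v\in\mathcal A$ of norm at most $\theta$, Taylor's formula defines $\varphi(x+u)\in\mathcal A$. By (F1),
$$\|\varphi(x+u)-\varphi(x+v)\|\le\|\varphi\|\,\|u-v\|/R .$$
Define
$$J(u)=\sum_{j\ge1}\frac{w^{(j-1)}u^j}{j!},\qquad G(u)=E\,J(u)-u=\sum_{j\ge2}\frac{Ew^{(j-1)}u^j}{j!}.$$
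By (F1) and (F4), $\|Ew^{(j-1)}/j!\|\le jR^{1-j}$. So both series converge, and
$$\|G(u)-G(v)\|\le\max_{j\ge2}\,j4^{1-j}\,\|u-v\|=\tfrac12\|u-v\|.$$
Termwise differentiation gives
$$J(u)'=(1+u')\,w(x+u)-w.$$

Write each $\gamma\in\mathcal A$ as $\gamma=\alpha-\beta$, where $\alpha$ has only nonnegative powers of $x$ and $\beta$ has only negative powers. Then $\|\gamma\|=\max(\|\alpha\|,\|\beta\|)$. By the estimates above, the map
$$\gamma\longmapsto G(\beta)-G(\alpha)-E\cdot I(x+\alpha)$$
is a contraction of the ball $\|\gamma\|\le\theta$ into itself. Its fixed point satisfies $J(\alpha)+I(x+\alpha)=J(\beta)$. Differentiating, we obtain
$$(1+\alpha')\,(w+I')(x+\alpha)=(1+\beta')\,w(x+\beta).\tag{3}$$

*Step 2: the new entire function.* The function $EI'$ is entire and $\|EI'\|\le\theta/R<1$. Hence
$$E_{\rm in}=\frac1{w+I'}=\frac{E}{1+EI'}$$
is analytic on $|x|\le R$, with the same zeros there as $E$. By (3), we may define
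$$\tilde E:=\frac{E_{\rm in}(x+\alpha)}{1+\alpha'}=\frac{E(x+\beta)}{1+\beta'}\ \in\mathcal A.\tag{4}$$
The first expression is analytic on $|x|\le R$, so the Laurent series $\tilde E$ has no negative terms. The second converges at every radius $r\ge R$. Thus $\tilde E\in\mathbb Q_p[[x]]$ is entire.

For $1\le r\le R$, each of $|\alpha|_r$, $|\alpha'|_r$ and $|EI'|_r$ is at most $\theta$. For $r\ge R$, both $|\beta|_r$ and $|\beta'|_r$ are at most $\theta$. So (4) and Taylor's formula give $|\tilde E-E|_r\le\theta|E|_r$ for all $r\ge1$.

*Step 3: zeros and residues.* On their respective domains, $\alpha$ and $\beta$ are bounded by $\theta$ and have Lipschitz constant at most $\theta/R<1$. Let $z$ be a zero of $E$. Consider the equation $x+\alpha(x)=z$ if $|z|<R$, and the equation $x+\beta(x)=z$ if $|z|>R$. By the contraction principle it has a unique solution $\tilde z$ in the relevant domain. This solution lies in $\mathbb Q_p$ and satisfies $|\tilde z-z|\le\theta$.

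By (4), the points $\tilde z$ are exactly the zeros of $\tilde E$. Moreover, $\tilde E'(\tilde z)$ equals $E_{\rm in}'(z)$ in the first case and $E'(z)$ in the second. Since $1/E_{\rm in}=w+I'$, assertion 2 follows, and $\tilde E$ is admissible. ∎

**Proposition 8.** *Let $E_0$ be admissible, with zeros $a_0,a_1,\dots$ listed by nondecreasing absolute value. Put $R_j=p^{1/2}|a_{j+1}|$. Then there are points $b_j\in a_j+p\mathbb Z_p$ and integers $n_j$ with*
$$1\le n_j\le p^{j+2}|E_0|_{R_j}$$
*such that the entire function*
$$h=(x-b_0)^{n_0}\prod_{j\ge1}(1-x/b_j)^{n_j}$$
*satisfies $h'/h=1/E$ for an entire function $E$.*

*Proof.* At most one zero lies in $\mathbb Z_p$, so $|a_j|\ge p$ for $j\ge1$. Also $|E_0|_{R_j}\ge R_j|E_0'(a_j)|\ge1$.

We construct admissible functions $E_j$ inductively. Each has one zero in each set $a_i+p\mathbb Z_p$, which we call its $i$-th zero, and no other zeros. Each satisfies $|E_j|_r=|E_0|_r$ for $r\ge1$.

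Given $E_j$, let $c\in\mathbb Z_p$ be the residue of $1/E_j$ at the $j$-th zero. Let $p^M$ be the least power of $p$ with $p^M\geq p^{j+1}|E_0|_{R_j}$. Choose an integer $n_j\in[1,p^M]$ with $n_j\equiv c\pmod{p^M}$. Apply Lemma 7 to the $j$-th and $(j+1)$-st zeros, with $\delta=n_j-c$. Here $\theta\le p^{-j-1}$. Call the result $E_{j+1}$.

The residue at the $j$-th zero is now $n_j$, and later steps do not change it. By assertion 1 of Lemma 7, the $E_j$ converge on every disc to an entire function $E$, and their $i$-th zeros converge to a point $b_i\in a_i+p\mathbb Z_p$. In the limit, $E(b_i)=0$ and $E'(b_i)=1/n_i$. Since $|E-E_0|_r<|E_0|_r$ for $r\ge1$, (F1) and (F2) show that $E$ has no other zeros.

The function $h'/h-1/E$ therefore has no poles. Its norm at radius $r$ is at most $\max(1/r,\,1/|E|_r)$, which tends to $0$. By (F2), it vanishes. ∎

**Proof of Theorem 1.** Apply Proposition 8 to $E_0=\Psi$, using Lemma 6. The function $f=1/h$ has infinitely many poles and no zeros. Its derivative
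$$f'=-\frac{h'}{h^2}=-\frac1{hE}$$
has no zeros either. ∎

## 5. Proof of Theorem 2

### The lower bound

Subtracting a linear function from $f$, we may assume that $f'$ has finitely many zeros. Write $f=g/h$ without common zeros, where $h$ is a product of factors $x$ and $1-x/a$.

The entire function $P=f'h\bar h$ does not vanish at any pole of $f$. So it has finitely many zeros and is a polynomial, say of degree $d$. If $f$ had finitely many poles, then $f'$, and hence $f$, would be rational. Thus $\bar h$ is transcendental.

Let $n(r)$ count all poles of $f$ in $|x|\le r$ with multiplicity. Let $r^+$ be the least absolute value greater than $r$ of a pole.

**Lemma 9.** *There is $c>0$ such that $n(r)\ge c\,|\bar h|_{r^+}/(r^+)^{d+1}$ for all large $r$.*

*Proof.* Fix a pole $a_0$, and let $\max(1,|a_0|)\le r<s<r^+$. Let $h_r$ be the subproduct of $h$ over the zeros in $|x|\le r$. It is a polynomial of degree $n=n(r)$, and $h/h_r$ has absolute value $1$ on $|x|\le s$.

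Let $f_-$ be the part of the Laurent series of $f$ at radius $s$ with negative exponents. It is the sum of the principal parts of $f$ in $|x|\le r$. So $f_-=A/h_r$ for a polynomial $A$ of degree less than $n$.

Since $f-f_-$ is regular at $a_0$, we have $|A(a_0)|=|(h_rf)(a_0)|=|g(a_0)|>0$. Hence
$$|f_-|_s\ge|g(a_0)|/|h|_s.$$
Also $\nu_s(f_-)=\nu_s(A)-n$ lies in $[-n,-1]$. Differentiating the term with this exponent and using (F4), we get
$$\frac{s\,|P|_s}{|h|_s|\bar h|_s}=s|f'|_s\ge\frac{|f_-|_s}{n}\ge\frac{|g(a_0)|}{n\,|h|_s}.$$
Now let $s\to r^+$. ∎

Apply (F5) and (F2) to $U(r)=\log|\bar h|_r$. Outside a set $\mathcal E$ of finite logarithmic measure, the number of distinct poles in $|x|\le r$ is at most $U(r)^2\le U(r^+)^2$. Since $\bar h$ is transcendental, this is negligible compared with the bound in Lemma 9. We may therefore discard the simple poles:
$$\log n_*(r,f)\ge\log|\bar h|_{r^+}-(d+1)\log r^+-O(1)\qquad(r\notin\mathcal E).\tag{5}$$

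Suppose that $\log n_*(r,f)\le\kappa\log r\log\log r$ for all large $r$, where $0<\kappa<e$. Choose $\lambda>1$ and $\sigma<1$ with $\lambda\kappa<e\sigma$.

Let $t_0$ be the logarithm of the absolute value of a sufficiently large pole. Given $t_j$, choose $r_j\notin\mathcal E$ with $\lambda t_j\le\log r_j\le\lambda t_j+1$, and put $t_{j+1}=\log r_j^+$. Then $t_{j+1}>\lambda t_j$, and each circle $|x|=e^{t_i}$ contains a pole. Hence
$$\log|\bar h|_{r_j^+}\ge\sum_{i\le j}(t_{j+1}-t_i)\ge\Big(j-\frac1{\lambda-1}\Big)t_{j+1}.$$
By (5),
$$(j-O(1))\,t_{j+1}\le(\lambda\kappa+o(1))\,t_j\log t_j .$$

Put $y_j=\log t_j$. Using the inequality $ey\le e^y$, we find that for large $j$,
$$e\,(y_{j+1}-y_j)\le\frac{t_{j+1}}{t_j}\le\frac{e\sigma y_j}{j}.$$
Thus $y_{j+1}\le(1+\sigma/j)y_j$, and so $y_j=O(j^\sigma)$. This contradicts $y_j\ge y_0+j\log\lambda$, and proves the lower bound.

### The extremal example

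Put $m_j=\lfloor e^j\rfloor$ and
$$E_0=x\prod_{j\ge1}(1-p^{m_j}x).$$
Its zeros are $a_0=0$ and $a_j=p^{-m_j}$. We have $E_0'(0)=1$ and $|E_0'(a_j)|=\prod_{1\le i<j}|a_j/a_i|\ge1$, so $E_0$ is admissible. Also $|E_0|_{R_j}\le R_j^{j+2}$.

Let $h$ be given by Proposition 8 and put $f=1/h$. As before, $f$ and $f'$ have no zeros. For $j\geq1$ and $|a_j|\le r<|a_{j+1}|$,
$$n_*(r,f)\le n_0+\dots+n_j\le(j+1)(pR_j)^{j+2}.$$
Now $\log R_j=(e+o(1))\log|a_j|$ and $j=\log\log|a_j|+O(1)$. Therefore
$$\log n_*(r,f)\le(e+o(1))\log r\,\log\log r.$$
Together with the lower bound, this gives equality. ∎

## 6. Proof of Theorem 3

Fix $k\geq1$. Call a meromorphic function $F$ **exact** if $x^iF$ has residue zero at every pole, for $0\le i<k$. Equivalently, at each pole $a$ the terms $(x-a)^{-1},\dots,(x-a)^{-k}$ are absent.

An exact $F$ that is regular at $0$ is the $k$-th derivative of a meromorphic function. Indeed, on each open disc $|x|<r$ it is a finite sum of principal parts plus a convergent power series. Both can be integrated $k$ times, and by (F4) the series still converges on that open disc. If we normalize these primitives to be $O(x^k)$ at $0$, they agree on overlapping discs.

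So it suffices to find a transcendental entire $H$ with $H(0)=1$ and $1/H$ exact. Call a pair $(B,H)$ of coprime polynomials **good** if $B(0)=H(0)=1$ and $B/H$ is exact. The next lemma turns a zero into a pole by changing its exponent by a $p$-adically small integer.

**Lemma 10.** *Let $(B,H)$ be good, and let $b\neq0$ satisfy $H(b)\ne0$. Write $B=(1-x/b)^\ell B_*$ with $\ell\ge0$ and $B_*(b)\ne0$. For $m=p^N$ with $N$ large, there is a good pair*
$$\big(\tilde B,\ H\cdot(1-x/b)^{m-\ell}\big),$$
*where $\tilde B$ has bounded degree and tends to $B_*$ as $N\to\infty$.*

*Proof.* Let $m_a$ be the multiplicity of a zero $a$ of $H$. By the Chinese remainder theorem, there is a unique polynomial $C_m$ of degree less than $\deg H$ such that, for every such $a$,
$$C_m\equiv B_*\cdot\Big(\Big(1-\frac{x-a}{b-a}\Big)^m-1\Big)\pmod{(x-a)^{m_a}}.$$
(If $H=1$, take $C_m=0$.) For each $i\ge1$ we have $\binom{p^N}{i}\to0$ in $K$. Hence $C_m\to0$.

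Put
$$F=\frac{B_*+C_m}{H\cdot(1-x/b)^{m-\ell}}.$$
At each zero $a$ of $H$, the principal part of $F$ is $(1-a/b)^{-m}$ times that of $B/H$. So the residue conditions hold at $a$.

For large $m$ we have $F=O(x^{-k-1})$ at infinity. The residue theorem, applied to $x^iF$ for $0\le i<k$, then gives the residue conditions at the only remaining pole $b$. Thus $F$ is exact.

For large $N$, the polynomial $B_*+C_m$ is nonzero at $0$, at $b$ and at the zeros of $H$. Divide it by its value at $0$ to obtain $\tilde B$. ∎

We now construct good pairs $(B_j,H_j)$ such that $B_j$ has no zero in $|x|\le j$, and $H_{j+1}/H_j$ is a nonempty product of factors $1-x/b$ with $|b|>j$. Start with $B_1=H_1=1$.

Given $(B_j,H_j)$, first apply Lemma 10 at any $b$ with $|b|>j$ and $H_j(b)\ne0$. Then apply it repeatedly at a zero of the current numerator in $j<|b|\le j+1$, as long as such a zero exists. Each time, take $N$ so large that $|\tilde B-B_*|_{j+1}<1$. By (F1) and (F2), no zero enters $|x|\le j$, and each of the repeated steps reduces the number of zeros in $|x|\le j+1$. So the process stops, and it yields $(B_{j+1},H_{j+1})$.

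For $j\ge r$ we have $|B_j-1|_r\le r/j$, so $B_j\to1$ on every disc. By (F3), the $H_j$ converge to an entire function $H$ with infinitely many zeros, and $H/H_j\to1$ on every disc. Hence at each zero of $H$, the Laurent coefficients of $B_j/H_j$ converge to those of $1/H$. Therefore $1/H$ is exact. ∎

## 7. The Hayman conjecture

**Proof of Theorem 4.** Write $f=g/h$ without common zeros, and put $T=T(r)=\log\max(|g|_r,|h|_r)$. The function
$$Z=(f^{(k)}-Q)\,h\,\bar h^{k}$$
is entire, nonzero, and does not vanish at any pole of $f$. Hence $N(r,1/(f^{(k)}-Q))=\log|Z|_r+O(1)$. We must show that
$$T+(k-1)\log|\bar h|_r\le\log|\bar g|_r+\log|Z|_r+O(\log r+\log T).\tag{6}$$

By (F5), we may assume that $T(R)\le2T(r)$, where $R=re^{1/T(r)}$. We may also assume that $r$ is large and is not the absolute value of a pole. All constants below are independent of $r$.

Suppose first that $|f|_r\le1$. Then $T=\log|h|_r$ and $|f^{(k)}|_r\le r^{-k}<|Q|_r$. So $|Z|_r=|Q|_r|h|_r|\bar h|_r^k$, and (6) follows. From now on assume $|f|_r>1$, so that $T=\log|g|_r$.

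*Step 1: two uniform lower bounds.* Choose a polynomial $S$ with $S^{(k)}=Q$. It has degree $D=k+\deg Q$. Let $V$ be the space of polynomials of degree at most $D$.

Since $f$ is transcendental, $g$ does not lie in the finite-dimensional space $hV$. That space is closed for $|\cdot|_1$, so there is $c_1>0$ with
$$|g-Yh|_r\ge|g-Yh|_1\ge c_1\qquad(Y\in V).\tag{7}$$

For $Y\in V$, put
$$W_Y=\bar g\,\bar h\,\Big(Y\frac{f'}f-Y'\Big).$$
This function is entire. The linear map $Y\mapsto W_Y$ is injective, since $W_Y=0$ with $Y\ne0$ would make $f/Y$ constant. All norms on $V$ are equivalent, so there is $c_2>0$ with
$$|W_Y|_r\ge|W_Y|_1\ge c_2|Y|_1\ge c_2\,r^{-D}|Y|_r\qquad(Y\in V).\tag{8}$$

*Step 2: the choice of $Y$.* Expand $f-S=\sum u_ix^i$ at radius $r$, and put
$$Y=S+\sum_{0\le i<k}u_ix^i,\qquad v=f-Y .$$
The polynomial $Y$ depends on $r$. It has degree exactly $D$, so it is nonzero. Also $v^{(k)}=f^{(k)}-Q$.

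We have $|Y|_r\le\max(|S|_r,|f|_r)$ and $|Y|_R\le(R/r)^D|Y|_r$. Consequently $\log|g-Yh|_R\le O(T)$. By (7) and (F2),
$$\nu_r(g-Yh)\le\frac{O(T)}{\log(R/r)}=O(T^2).$$
In the same way, $\nu_r(h)=O(T^2)$. Hence the integer $i=\nu_r(v)=\nu_r(g-Yh)-\nu_r(h)$ has archimedean size $O(T^2)$.

By the choice of $Y$, we have $i\notin\{0,\dots,k-1\}$. So $i(i-1)\cdots(i-k+1)$ is a nonzero integer of archimedean size $O(T^{2k})$. Differentiating the term of $v$ with exponent $i$ and using (F4), we obtain
$$|v|_r\le C\,T^{2k}r^k\,|v^{(k)}|_r=C\,T^{2k}r^k\,\frac{|Z|_r}{|h|_r|\bar h|_r^k}.\tag{9}$$

*Step 3: conclusion.* The function $Yf'-Y'f=Yv'-Y'v$ has norm at most $|Y|_r|v|_r/r$. Combining this with (8) and cancelling $|Y|_r$ gives
$$c_2\,r^{-D}\le\frac{|\bar g|_r\,|\bar h|_r\,|v|_r}{r\,|f|_r}.$$
Substituting (9) and using $|f|_r|h|_r=|g|_r$, we get
$$|g|_r\,|\bar h|_r^{k-1}\le C'\,r^{D+k-1}\,T^{2k}\,|\bar g|_r\,|Z|_r .$$
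Taking logarithms gives (6). ∎

**Proof of Corollary 5.** Apply Theorem 4 with $k=1$ to $F=f^{n+1}/(n+1)$. We have
$$T(r,F)=(n+1)T(r,f)+O(1),\qquad \overline N(r,1/F)\le T(r,f)+O(1).$$
Hence, outside a set of finite logarithmic measure,
$$N\Big(r,\frac1{f^nf'-Q}\Big)\ge(n-o(1))\,T(r,f).$$
If $f^nf'-Q$ had finitely many zeros, the left side would be $O(\log r)$. This is impossible, because $T(r,f)/\log r\to\infty$. ∎

## References

[B] F. Baldassarri, *A $p$-adically entire function with integral values on $\mathbb Q_p$ and entire liftings of the $p$-divisible group $\mathbb Q_p/\mathbb Z_p$*, with an appendix by M. Candilera, arXiv preprint, 2018.

[BBE] J.-P. Bézivin, K. Boussaf, A. Escassut, *Zeros of the derivative of a $p$-adic meromorphic function*, Bull. Sci. Math. 136 (2012).

[BEO] K. Boussaf, A. Escassut, J. Ojeda, *Zeros of the derivative of a $p$-adic meromorphic function and applications*, Bull. Belg. Math. Soc. Simon Stevin 19 (2012), 367–372.

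[E] A. Escassut, *Exceptional values of $p$-adic derivatives. A survey with some improvements*, Sarajevo J. Math. 19 (2023), 117–127.

[EO] A. Escassut, J. Ojeda, *The $p$-adic Hayman conjecture when $n=2$*, Complex Var. Elliptic Equ. 59 (2014).

[H] W. K. Hayman, *Meromorphic Functions*, Clarendon Press, Oxford, 1964.

[HY] P.-C. Hu, C.-C. Yang, *Meromorphic Functions over Non-Archimedean Fields*, Kluwer, 2000.

[O] J. Ojeda, *Hayman's conjecture in a $p$-adic field*, Taiwanese J. Math. 12 (2008), 2295–2313.

[Y] K. Yamanoi, *Zeros of higher derivatives of meromorphic functions in the complex plane*, Proc. London Math. Soc. 106 (2013).
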